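\documentclass[10pt,twoside,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,float}
\usepackage[noadjust]{cite}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\xh}{\widehat{\mathbf{x}}}
\newcommand{\xb}{\bar{\mathbf{x}}}
\newcommand{\ct}{c_{\boldsymbol{\tau}}}
\newcommand{\Lt}{L_{\nabla\theta}}

\begin{document}

\title{A Short Convergence Proof for Best-Response Decomposition in
Multiuser DC-Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the convergence theorem of
Alvarado, Scutari, and Pang for successive convex approximation of
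Difference Convex (DC) programs with \emph{coupling} constraints. After
the usual descent estimate, one application of the Cauchy--Schwarz
inequality shows that every limit point is stationary, for constant and
diminishing step-sizes alike. The proof uses no continuity property of
the best-response map and no argument by contradiction. The original
theorem also asserts, in a parenthesis, that a limit point exists. We
prove this for constant step-sizes. For diminishing step-sizes we show
that it is false as stated, and that it holds if the feasible set is
bounded or the objective is coercive.
\end{abstract}

\section{Introduction}

\IEEEPARstart{M}{any} design problems in multiuser systems amount to
minimizing a sum of Difference Convex (DC) functions, with the users tied
together by shared convex constraints. For such problems, Alvarado,
Scutari, and Pang \cite{ASP} introduced a Successive Convex Approximation
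(SCA) method whose subproblems have a separable, strongly convex
objective. Each iteration moves part of the way toward the solution of
the subproblem, called the \emph{best response}. Their main result
\cite[Th.~1]{ASP} is that all limit points of the iterates are
stationary, under a constant or a diminishing step-size rule.

The difficulty lies in the diminishing rule. Let $\gamma^{\nu}$ be the
step-size and $\bd^{\nu}$ the vector from the iterate $\bx^{\nu}$ to its
best response. A standard descent estimate (see, e.g., \cite{Pat,SFSPP})
gives $\sum_{\nu}\gamma^{\nu}\|\bd^{\nu}\|^{2}<\infty$. Hence
$\bd^{\nu}$ vanishes along \emph{some} subsequence, but that subsequence
may be unrelated to the limit point one wishes to examine.

The SCA literature closes this gap by proving that the whole sequence
$\{\bd^{\nu}\}$ vanishes. One shows that: i) the gradient of the
approximation is Lipschitz in the base point; ii) the best-response map
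is therefore Lipschitz; and iii) infinitely many crossings of an interval
by $\|\bd^{\nu}\|$ lead to a contradiction, as for gradient methods
\cite{BT}. This is the route of \cite{ASP}, which delegates iii) to
\cite[Th.~3]{SFSPP}, and of \cite{FSS,RHLP}. A sensitivity estimate for
the best response is central in \cite{NOVA} as well.

The closest work to ours, and the shortest alternative we know, comes
from unconstrained optimization. Khanh, Mordukhovich, and Tran
\cite[Lemma~3.1]{KMT} prove the following: if
$\sum_{\nu}\|\bx^{\nu+1}-\bx^{\nu}\|\,\|\bd^{\nu}\|<\infty$ and
$\liminf_{\nu}\|\bd^{\nu}\|=0$, then each limit point of $\{\bx^{\nu}\}$
is approached by a subsequence along which $\bd^{\nu}\to\mathbf{0}$.
They trace the argument to the analysis of gradient sampling, e.g.,
\cite{Kiw}. Their lemma can replace i)--iii). Its proof distinguishes
whether or not $\{\bx^{\nu}\}$ converges, introduces four sets of
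indices, and draws a contradiction from repeated exits from a ball.

We keep from \cite{KMT} the idea of changing the subsequence, but we
write the new subsequence down. Starting at any iterate, follow the
algorithm until the step-sizes add up to one, and pick the shortest
direction met on the way. The length of this piece of path bounds
\emph{both} that direction \emph{and} the distance traveled, and it tends
to zero by the Cauchy--Schwarz inequality. Grouping iterations by total
step-size is a classical device of stochastic approximation, where it
serves to average out noise \cite{KC,Tad,QMM}; our contribution is its
use for the present purpose.

In brief, this note offers:

\noindent$\bullet$ A direct proof that all limit points are stationary,
with exactly the hypotheses and constants of \cite[Th.~1]{ASP}. It
invokes no result from the papers above.

\noindent$\bullet$ A counterexample to, and a correction of, the
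parenthetical claim of \cite[Th.~1]{ASP} that a limit point always exists
under the diminishing rule.

Section~\ref{sec:problem} recalls the problem and the algorithm.
Section~\ref{sec:main} states the theorem and discusses its proof, which
is given in full in Appendix~\ref{app:thm}. Two examples on the role of
the assumptions follow in Section~\ref{sec:examples}, and
Section~\ref{sec:conclusion} closes the paper.

\section{The Multiuser DC-Program and its SCA Decomposition}
\label{sec:problem}

There are $I$ users, and user $i$ controls
$\bx_{i}\in\mathcal{X}_{i}\subseteq\mathbb{R}^{n_{i}}$. Write
$\bx\triangleq(\bx_{i})_{i=1}^{I}\in\mathcal{X}\triangleq\prod_{i}\mathcal{X}_{i}$
and
$\bx_{-i}\triangleq(\bx_{j})_{j\neq i}\in\mathcal{X}_{-i}\triangleq\prod_{j\neq i}\mathcal{X}_{j}$.
The problem studied in \cite{ASP} is
\begin{equation}
\begin{array}{ll}
\underset{\bx}{\text{minimize}} &
\theta(\bx)\triangleq\displaystyle\sum_{i=1}^{I}\bigl(f_{i}(\bx)-g_{i}(\bx)\bigr)\smallskip\\
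\text{subject to} &
\bx\in\Xi\triangleq\{\bx\in\mathcal{X}:\mathbf{h}(\bx)\leq\mathbf{0}\}.
\end{array}\label{eq:problem}
\end{equation}
A point $\xb\in\Xi$ is \emph{stationary} if
$(\bz-\xb)^{T}\nabla\theta(\xb)\geq0$ for all $\bz\in\Xi$. Level sets are
denoted by
$\mathcal{L}(\by)\triangleq\{\bx\in\Xi:\theta(\bx)\leq\theta(\by)\}$.

\smallskip
\noindent\textbf{Assumptions}. The hypotheses are those of
\cite[Th.~1]{ASP}:

\noindent A1) On $\mathcal{X}$, all $f_{i}$, $g_{i}$, and components of
$\mathbf{h}$ are convex and of class $C^{1}$;

\noindent A2) $\mathcal{X}_{1},\ldots,\mathcal{X}_{I}$ are nonempty
closed convex sets;

\noindent A3) On $\Xi$, $\nabla f_{i}$ is $L_{\nabla f_{i}}$-Lipschitz
and $\nabla g_{i}$ is $L_{\nabla g_{i}}$-Lipschitz, so that
$\nabla\theta$ has Lipschitz constant
$\Lt\triangleq\sum_{i}(L_{\nabla f_{i}}+L_{\nabla g_{i}})$;

\noindent A4) There is $\bx^{0}\in\Xi$ with $\mathcal{L}(\bx^{0})$
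compact.

\smallskip
In particular, $\Xi$ is closed and convex, and $\theta$ is bounded below
on $\Xi$ by its minimum over $\mathcal{L}(\bx^{0})$.

Given $\by\in\Xi$ and weights
$\boldsymbol{\tau}\triangleq(\tau_{i})_{i=1}^{I}\geq\mathbf{0}$, the
approximation of $\theta$ used in \cite{ASP} can be written as
\begin{multline*}
\widetilde{\theta}(\bx;\by)\triangleq\sum_{i=1}^{I}\Bigl[f_{i}(\bx_{i},\by_{-i})-g_{i}(\by)
+\frac{\tau_{i}}{2}\|\bx_{i}-\by_{i}\|^{2}\\
+\bigl(\nabla_{\bx_{i}}\theta(\by)-\nabla_{\bx_{i}}f_{i}(\by)\bigr)^{T}(\bx_{i}-\by_{i})\Bigr].
\end{multline*}
Its gradient $\bF(\bx;\by)\triangleq\nabla_{\bx}\widetilde{\theta}(\bx;\by)$
has the blocks
\begin{multline}
\bF_{i}(\bx;\by)=\nabla_{\bx_{i}}\theta(\by)+\tau_{i}(\bx_{i}-\by_{i})\\
+\nabla_{\bx_{i}}f_{i}(\bx_{i},\by_{-i})-\nabla_{\bx_{i}}f_{i}(\by).\label{eq:F}
\end{multline}
Let $c_{f_{i}}(\by_{-i})\geq0$ be the largest strong monotonicity
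constant of $\nabla_{\bx_{i}}f_{i}(\bullet,\by_{-i})$ on
$\mathcal{X}_{i}$, and put
\[
\ct\triangleq\min_{i}\Bigl\{\tau_{i}+\inf_{\by_{-i}\in\mathcal{X}_{-i}}c_{f_{i}}(\by_{-i})\Bigr\}.
\]
Two properties can be read off (\ref{eq:F}), using A1 for the first and
the definition of $\ct$ for the second:

\smallskip
\noindent P1) $\bF$ is continuous on $\Xi\times\Xi$, and
$\bF(\by;\by)=\nabla\theta(\by)$;

\noindent P2)
$(\bx-\bz)^{T}\bigl(\bF(\bx;\by)-\bF(\bz;\by)\bigr)\geq\ct\|\bx-\bz\|^{2}$
for all $\bx,\by,\bz\in\Xi$.

\smallskip
If $\ct>0$, then $\widetilde{\theta}(\bullet;\by)$ is strongly convex and
has a unique minimizer over $\Xi$, the best response $\xh(\by)$. It
satisfies the first-order optimality condition
\begin{equation}
\bigl(\bz-\xh(\by)\bigr)^{T}\bF\bigl(\xh(\by);\by\bigr)\geq0,\qquad\forall\bz\in\Xi.\label{eq:opt}
\end{equation}
The method of \cite{ASP} is recalled in Algorithm~\ref{alg}. As the
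notation there indicates, it starts at the point $\bx^{0}$ of A4.

\begin{algorithm}[h]
\textbf{Data}: $\boldsymbol{\tau}\geq\mathbf{0}$,
$\{\gamma^{\nu}\}\subset(0,1]$, $\bx^{0}$. For $\nu=0,1,\ldots$:

$(\texttt{S.1})$: Stop if $\bx^{\nu}$ is stationary;

$(\texttt{S.2})$: Form the direction
$\bd^{\nu}\triangleq\xh(\bx^{\nu})-\bx^{\nu}$;

$(\texttt{S.3})$: Move to
$\bx^{\nu+1}\triangleq\bx^{\nu}+\gamma^{\nu}\bd^{\nu}\in\Xi$.

\caption{The SCA method of \cite{ASP}}\label{alg}
\end{algorithm}

\section{A Direct Convergence Analysis}\label{sec:main}

It helps to regard $\gamma^{\nu}$ as a duration and $\bd^{\nu}$ as a
velocity. The iterates then trace a path of infinite duration
$\sum_{\nu}\gamma^{\nu}$ and finite energy
$\sum_{\nu}\gamma^{\nu}\|\bd^{\nu}\|^{2}$. Over a late time interval of
unit duration, such a path has small length. It therefore stays near
where it was, and it is slow at some moment of the interval. This is the
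idea behind the proof of the next theorem.

\begin{theorem}\label{thm}
Let A1--A4 hold, and let Algorithm~\ref{alg} use one of the following
rules.

\noindent(a) \emph{Constant step-size:} $\gamma^{\nu}=\gamma\in(0,1]$
for all $\nu$, with $\gamma\Lt<2\ct$.

\noindent(b) \emph{Diminishing step-size:} $\ct>0$,
$\gamma^{\nu}\in(0,1]$, $\gamma^{\nu}\to0$, and
$\sum_{\nu}\gamma^{\nu}=\infty$.

\noindent Let $N$ be the first index for which
\begin{equation}
\beta\triangleq\ct-\frac{\Lt}{2}\,\sup_{\nu\geq N}\gamma^{\nu}>0;\label{eq:beta}
\end{equation}
thus $N=0$ under (a), and $N$ is finite under (b). Unless the algorithm
stops at a stationary point, the following hold.

\noindent(i) Every limit point of $\{\bx^{\nu}\}$ is stationary for
(\ref{eq:problem}).

\noindent(ii) $\bx^{\nu}\in\mathcal{L}(\bx^{N})$ for all $\nu\geq N$.
Hence a limit point exists under (a), and it exists under (b) whenever
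$\mathcal{L}(\bx^{N})$ is bounded.
\end{theorem}
\begin{IEEEproof}
Given in Appendix~\ref{app:thm}.
\end{IEEEproof}

\begin{remark}[On the statement]
Theorem~\ref{thm} contains all of \cite[Th.~1]{ASP} except the
unconditional existence of a limit point under (b), which
Proposition~\ref{prop} below disproves. The condition in (ii) is met if
$\Xi$ is bounded, as in both applications of \cite{ASP}; or if $\theta$
is coercive on $\Xi$, as assumed later in \cite{NOVA}; or if $N=0$.
Part (i) uses A4 only to bound $\theta$ from below, so it holds from
every feasible starting point.
\end{remark}

\begin{remark}[On the proof]
The proof has three steps. The first (descent) and the last (passing to
the limit in an optimality condition) are standard, and the earlier
proofs contain them too. The saving is in the middle step, which consists
of (\ref{eq:length}) and (\ref{eq:near}). These two lines replace items
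i)--iii) of the Introduction, or alternatively \cite[Lemma~3.1]{KMT}.
They also remove the preliminary step $\liminf_{\nu}\|\bd^{\nu}\|=0$
that both of those routes need. The lemma of \cite{KMT} covers more
general sequences; we gain by using $\gamma^{\nu}\leq1$ and
$\sum_{\nu}\gamma^{\nu}=\infty$ directly.
\end{remark}

\begin{remark}[On the directions $\bd^{\nu}$]
The limit $\bd^{\nu}\to\mathbf{0}$ is not part of the theorem, but for
bounded iterates it is now a consequence of it. Let $\bx^{\nu}\to\xb$
along a subsequence, and put $\bu\triangleq\xh(\bx^{\nu})-\xb$. By P2,
(\ref{eq:opt}) with $\bz=\xb$, and the stationarity of $\xb$,
\[
\ct\|\bu\|^{2}\leq-\bu^{T}\bF(\xb;\bx^{\nu})
\leq\bu^{T}\bigl(\nabla\theta(\xb)-\bF(\xb;\bx^{\nu})\bigr).
\]
By P1, $\bu\to\mathbf{0}$. Thus $\bd^{\nu}\to\mathbf{0}$ along every
convergent subsequence of iterates, and hence along the whole sequence if
the iterates are bounded.
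\end{remark}

\subsection{Generalizations}

The DC structure enters only through P1 and P2. The proof of (i) is
therefore valid, word for word, for any closed convex $\Xi$, any $\theta$
that is bounded below and has an $\Lt$-Lipschitz gradient on $\Xi$, any
approximation satisfying P1 and P2, and any nonsummable
$\{\gamma^{\nu}\}\subset(0,1]$ with
$\Lt\limsup_{\nu}\gamma^{\nu}<2\ct$. For comparison,
\cite[Th.~2(c)]{NOVA} obtains \emph{one} stationary limit point from
these properties of the approximation. To reach \emph{all} limit points,
it adds Lipschitz conditions on $\bF$ and compactness of the feasible
set. That theorem also allows nonconvex constraints; in their absence,
the added conditions can be dropped.

\section{Two Examples on the Assumptions}\label{sec:examples}

\subsection{Case Study \#1: Iterates with no limit point}

Rule (b) allows the first steps to be long. They may then increase
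$\theta$ and leave $\mathcal{L}(\bx^{0})$, after which A4 no longer
confines the iterates. To see this happen, let
$\phi(t)\triangleq t(t-1)e^{-t}$ and take
\begin{equation}
\begin{gathered}
I=2,\quad\mathcal{X}_{1}=[0,\infty),\quad\mathcal{X}_{2}=[0,1],\quad\mathbf{h}\equiv\mathbf{0},\\
f_{2}(\bx)=\phi(x_{1})+2x_{1}^{2},\quad g_{2}(\bx)=2x_{1}^{2},\\
f_{1}=g_{1}=0,\quad\tau_{1}=\tau_{2}=1/3,\quad\bx^{0}=\mathbf{0}.
\end{gathered}\label{eq:example}
\end{equation}

\begin{proposition}\label{prop}
The data (\ref{eq:example}) satisfy A1--A4, with $\ct=1/3$. For all
step-sizes obeying rule (b) with $\gamma^{0}=1$, such as
$\gamma^{\nu}=1/(\nu+1)$, Algorithm~\ref{alg} never stops and
$\|\bx^{\nu}\|\to\infty$.
\end{proposition}
\begin{IEEEproof}
Given in Appendix~\ref{app:prop}.
\end{IEEEproof}

\subsection{Case Study \#2: A non-Lipschitz approximation}

Assumption A3 concerns only $\Xi$, while (\ref{eq:F}) involves the points
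$(\bx_{i},\by_{-i})$, which may violate the coupling constraints. Take
$I=2$, $\mathcal{X}=[0,1]^{2}$, and
$\mathbf{h}(\bx)=(x_{1}-x_{2},\,x_{2}-x_{1})$, so that $\Xi$ is the
diagonal of the square. Let $f_{1}(\bx)=|x_{1}-x_{2}|^{3/2}$,
$f_{2}=g_{1}=g_{2}=0$, and $\tau_{1}=\tau_{2}=1$. Since $\nabla f_{1}$
vanishes on $\Xi$, A1--A4 hold. However,
\[
\bF_{1}\bigl(\mathbf{0};(s,s)\bigr)=-s-\tfrac{3}{2}\sqrt{s}
\]
is not Lipschitz in $s\in[0,1]$. So item i) of the Introduction, which is
\cite[Lemma~3]{ASP}, does not follow from A1--A4 as written; it does if
A3 is imposed on all of $\mathcal{X}$. Our proof needs only the
continuity of $\bF$, and so requires no such change.

\section{Conclusions}\label{sec:conclusion}

We proved that the limit points of the SCA method of \cite{ASP} are
stationary using only the descent estimate, the Cauchy--Schwarz
inequality, and the optimality condition of the subproblem. One argument
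covers both step-size rules, with no sensitivity analysis of the best
response. We also showed that, under the diminishing rule, a compact
initial level set does not ensure that a limit point exists, and gave
conditions that do.

\appendices

\section{Proof of Theorem \ref{thm}}\label{app:thm}

Under either rule we have $\ct>0$, $\gamma^{\nu}\in(0,1]$, and
$\sum_{\nu}\gamma^{\nu}=\infty$. Assume that the algorithm does not stop.

\smallskip
\noindent\emph{Step 1: Descent}. Use (\ref{eq:opt}) with
$\by=\bz=\bx^{\nu}$, and then P2 and P1:
\[
0\geq(\bd^{\nu})^{T}\bF\bigl(\xh(\bx^{\nu});\bx^{\nu}\bigr)
\geq(\bd^{\nu})^{T}\nabla\theta(\bx^{\nu})+\ct\|\bd^{\nu}\|^{2}.
\]
The segment from $\bx^{\nu}$ to $\bx^{\nu+1}$ lies in $\Xi$. Hence, by A3
and (\ref{eq:beta}), for all $\nu\geq N$,
\begin{align*}
\theta(\bx^{\nu+1})-\theta(\bx^{\nu})
&=\int_{0}^{\gamma^{\nu}}(\bd^{\nu})^{T}\nabla\theta(\bx^{\nu}+s\,\bd^{\nu})\,ds\\
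&\leq\int_{0}^{\gamma^{\nu}}(\Lt\,s-\ct)\,\|\bd^{\nu}\|^{2}\,ds\\
&\leq-\beta\,\gamma^{\nu}\|\bd^{\nu}\|^{2}.
\end{align*}
So $\theta(\bx^{\nu})$ is nonincreasing for $\nu\geq N$, which with A4
gives (ii). Since $\theta$ is bounded below, summing over $\nu$ yields
$\sum_{\nu}\gamma^{\nu}\|\bd^{\nu}\|^{2}<\infty$.

\smallskip
\noindent\emph{Step 2: A nearby iterate with a short direction}. For each
$\nu$, let $W_{\nu}$ be the shortest block of consecutive indices
$\nu,\nu+1,\ldots$ whose step-sizes sum to at least $1$. It exists
because $\sum_{k}\gamma^{k}=\infty$, and its sum is at most $2$ because
$\gamma^{k}\leq1$. By the Cauchy--Schwarz inequality and Step 1, as
$\nu\to\infty$,
\begin{equation}
\ell_{\nu}\triangleq\sum_{k\in W_{\nu}}\gamma^{k}\|\bd^{k}\|
\leq\Bigl(2\sum_{k\geq\nu}\gamma^{k}\|\bd^{k}\|^{2}\Bigr)^{1/2}\to0.\label{eq:length}
\end{equation}
Choose $k\in W_{\nu}$ with the smallest $\|\bd^{k}\|$, and set
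$\by^{\nu}\triangleq\bx^{k}$. Then
\begin{equation}
\|\by^{\nu}-\bx^{\nu}\|\leq\ell_{\nu}\quad\text{and}\quad
\|\xh(\by^{\nu})-\by^{\nu}\|\leq\ell_{\nu}.\label{eq:near}
\end{equation}
The first bound is the triangle inequality. The second holds because
$\ell_{\nu}\geq\|\bd^{k}\|\sum_{j\in W_{\nu}}\gamma^{j}\geq\|\bd^{k}\|$.

\smallskip
\noindent\emph{Step 3: Passing to the limit}. Let $\bx^{\nu}\to\xb$ along
a subsequence; $\xb\in\Xi$ as $\Xi$ is closed. By (\ref{eq:length}) and
(\ref{eq:near}), both $\by^{\nu}$ and $\xh(\by^{\nu})$ tend to $\xb$
along that subsequence. Fix $\bz\in\Xi$, put $\by=\by^{\nu}$ in
(\ref{eq:opt}), and take the limit using P1:
\[
0\leq(\bz-\xb)^{T}\bF(\xb;\xb)=(\bz-\xb)^{T}\nabla\theta(\xb).
\]
This proves (i).\hfill$\blacksquare$

\section{Proof of Proposition \ref{prop}}\label{app:prop}

Differentiation gives
\[
\phi'(t)=-(t^{2}-3t+1)e^{-t},\quad\phi''(t)=(t-1)(t-4)e^{-t}.
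\]
We have $|(t-1)(t-4)|\leq4$ on $[0,5]$, and
$0\leq(t-1)(t-4)\leq t^{2}\leq2e^{t}$ for $t\geq5$. Thus $|\phi''|\leq4$
on $[0,\infty)$, so $f_{2}$ is convex with Lipschitz gradient, and A1--A3
hold. Since $\theta(\bx)=\phi(x_{1})$, we get
$\mathcal{L}(\mathbf{0})=[0,1]^{2}$, which is A4. Neither $f_{i}$ depends
on its own variable $x_{i}$, so $\ct=1/3$, and (\ref{eq:F}) becomes
$\bF(\bx;\by)=\nabla\theta(\by)+(\bx-\by)/3$. Therefore
\[
\xh(\by)=\bigl(\max\{0,\,y_{1}-3\phi'(y_{1})\},\;y_{2}\bigr).
\]
Write $t_{\nu}\triangleq x_{1}^{\nu}$. As $\phi'(0)=-1$ and
$\gamma^{0}=1$, the point $\bx^{0}$ is not stationary and $t_{1}=3$. For
$t\geq3$ we have $\phi'(t)\leq-e^{-t}$. By induction, no later iterate is
stationary, and $t_{\nu+1}\geq t_{\nu}+3\gamma^{\nu}e^{-t_{\nu}}$ for all
$\nu\geq1$. Exponentiating and using $e^{s}\geq1+s$ gives
$e^{t_{\nu+1}}\geq e^{t_{\nu}}+3\gamma^{\nu}$. Since
$\sum_{\nu}\gamma^{\nu}=\infty$, it follows that
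$t_{\nu}\to\infty$.\hfill$\blacksquare$

\begin{thebibliography}{12}

\bibitem{ASP}
A.~Alvarado, G.~Scutari, and J.-S. Pang, ``A new decomposition method for
multiuser DC-programming and its applications,'' arXiv:1308.3521, 2013.

\bibitem{Pat}
M.~Patriksson, ``Cost approximation: A unified framework of descent
algorithms for nonlinear programs,'' \emph{SIAM J. Optim.}, vol.~8,
no.~2, pp. 561--582, 1998.

\bibitem{SFSPP}
G.~Scutari, F.~Facchinei, P.~Song, D.~P. Palomar, and J.-S. Pang,
``Decomposition by partial linearization: Parallel optimization of
multi-agent systems,'' arXiv:1302.0756, 2013.

\bibitem{BT}
D.~P. Bertsekas and J.~N. Tsitsiklis, ``Gradient convergence in gradient
methods with errors,'' \emph{SIAM J. Optim.}, vol.~10, no.~3,
pp. 627--642, 2000.

\bibitem{FSS}
F.~Facchinei, S.~Sagratella, and G.~Scutari, ``Flexible parallel
algorithms for big data optimization,'' arXiv:1311.2444, 2013.

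\bibitem{RHLP}
M.~Razaviyayn, M.~Hong, Z.-Q. Luo, and J.-S. Pang, ``Parallel successive
convex approximation for nonsmooth nonconvex optimization,''
arXiv:1406.3665, 2014.

\bibitem{NOVA}
G.~Scutari, F.~Facchinei, L.~Lampariello, and P.~Song, ``Parallel and
distributed methods for nonconvex optimization--Part I: Theory,''
arXiv:1410.4754, 2014.

\bibitem{KMT}
P.~D. Khanh, B.~S. Mordukhovich, and D.~B. Tran, ``Inexact reduced
gradient methods in nonconvex optimization,'' arXiv:2204.01806, 2022.

\bibitem{Kiw}
K.~C. Kiwiel, ``Convergence of the gradient sampling algorithm for
nonsmooth nonconvex optimization,'' \emph{SIAM J. Optim.}, vol.~18,
no.~2, pp. 379--388, 2007.

\bibitem{KC}
H.~J. Kushner and D.~S. Clark, \emph{Stochastic Approximation Methods for
Constrained and Unconstrained Systems}. New York: Springer, 1978.

\bibitem{Tad}
V.~B. Tadi\'c, ``Convergence and convergence rate of stochastic gradient
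search in the case of multiple and non-isolated extrema,''
arXiv:0907.1020, 2009.

\bibitem{QMM}
J.~Qiu, B.~Ma, and A.~Milzarek, ``Convergence of SGD with momentum in the
nonconvex case: A time window-based analysis,'' arXiv:2405.16954, 2024.

\end{thebibliography}

\end{document}
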